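\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\title{The Maximum Lagrangian of Hypergraphs with $m$ Edges:\\
the Whole Principal Range and All $3$-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lagrangian $\mu(H)$ of an $r$-uniform hypergraph $H$ is the maximum of
$\sum_{e\in E(H)}\prod_{i\in e}x_i$ over nonnegative vectors with sum $1$.
For all integers $t>r\geq2$, we prove that if $H$ has at most
$\binom tr-\binom{t-2}{r-2}$ edges, then
$$\mu(H)\leq\binom{t-1}{r}(t-1)^{-r},$$
with equality exactly when $H$ contains $K_{t-1}^r$. The number of edges cannot be
increased. This proves the Frankl--F\"uredi conjecture throughout its principal range,
where it was known for large $t$, and settles two conjectures of Peng and Zhao.
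We also prove the Frankl--F\"uredi conjecture for $r=3$ and every number of edges.
Both results sharpen Lu's bound on the $p$-spectral radius for all $p\geq1$.
\end{abstract}

\textsl{keywords:} Lagrangian, $p$-spectral radius, uniform hypergraph,
Frankl--F\"uredi conjecture, symmetric functions

\section{History}
Let $H$ be an $r$-uniform hypergraph, or $r$-graph, on $[n]=\{1,\dots,n\}$. We identify
$H$ with its edge set. The \emph{weight} of a set $e$ under $x\in\mathbb R^n$ is
$x^e=\prod_{i\in e}x_i$, and we put $W_H(x)=\sum_{e\in H}x^e$. For $p\geq1$, the
\emph{$p$-spectral radius} \cite{KLM,Nik14} and the \emph{Lagrangian} of $H$ are
$$\rho_p(H)=r\max_{x\geq0,\ \|x\|_p=1}W_H(x),\qquad \mu(H)=\frac1r\rho_1(H).$$
A vector attaining the maximum for $p=1$ will be called a \emph{Perron vector}. It satisfies
\begin{equation}\label{eq:eigen}
\frac{\partial W_H}{\partial x_i}(x)=r\mu(H)\quad\text{whenever }x_i>0.
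\end{equation}

How large can $\rho_p(H)$ be if $H$ has $m$ edges? For $r=p=2$, Stanley \cite{Stanley}
gave a bound attained by complete graphs, and Rowlinson \cite{Row} found the maximum
for every $m$. Bai and Lu \cite{BaiLu} extended Stanley's bound to all $p=r$.
For $r=2$ and $p=1$, the answer follows from the theorem of Motzkin and Straus \cite{MS}
that a graph has the same Lagrangian as its largest clique.

Let $C_{r,m}$ consist of the first $m$ sets of size $r$ in the colexicographic order,
in which $e$ precedes $f$ when $\max(e\triangle f)\in f$.

\begin{conjecture}[Frankl and F\"uredi \cite{FF}]\label{c1}
Every $r$-graph $H$ with $m$ edges satisfies $\mu(H)\leq\mu(C_{r,m})$.
\end{conjecture}

Most work on this conjecture concerns the \emph{principal range}
\begin{equation}\label{eq:range}
\binom{t-1}{r}\leq m\leq\binom tr-\binom{t-2}{r-2}
=\binom{t-1}{r}+\binom{t-2}{r-1},\qquad t>r.
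\end{equation}
On this interval $\mu(C_{r,m})=\mu(K_{t-1}^r)$, and one more edge makes the Lagrangian
larger; see \cite{Talbot,GLM1}. Peng and Zhao made two conjectures about this range,
which we state together. They proved the first for $r=3$.

\begin{conjecture}[Peng and Zhao \cite{PZ}]\label{c2}
Let $H$ be an $r$-graph with $m$ edges, where $m$ satisfies \eqref{eq:range}.
If $H$ contains $K_{t-1}^r$, then $\mu(H)=\mu(K_{t-1}^r)$.
If it does not, then $\mu(H)<\mu(K_{t-1}^r)$.
\end{conjecture}

Conjecture \ref{c1} was proved on most of the principal range by Talbot \cite{Talbot},
Tang, Peng, Zhang and Zhao \cite{TPZZ}, and Lei, Lu and Peng \cite{LLP} for $r=3$, and by
Tyomkyn \cite{Tyomkyn} and Lei and Lu \cite{LeiLu} for $r\geq4$. Lu \cite{Lu} proved that
every $r$-graph with $m=\binom sr$ edges, where $r\ge 2$ and $s\geq r-1$ is real, satisfies
\begin{equation}\label{eq:Lu}
\mu(H)\leq\binom sr s^{-r}\qquad\text{and}\qquad\rho_p(H)\leq\frac{rm}{s^{r/p}}.
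\end{equation}
Nikiforov \cite{Nik18} had conjectured the first inequality and proved it for $r\le5$ and
for large $s$. These bounds need no assumption on the size of $m$, but they are sharp only
for integer $s$.

The strongest exact results are due to Gruslys, Letzter and Morrison \cite{GLM1,GLM2}.
They proved Conjecture \ref{c1} on \eqref{eq:range} when $t$ is sufficiently large in terms
of $r$, and for $r=3$ when $m$ is sufficiently large. For every $r\geq4$ they also found
infinitely many counterexamples outside the principal range.
We remove both largeness assumptions, and determine the case of equality in the
principal range.

\begin{theorem}\label{t1}
Let $t>r\geq2$ be integers, and let $H$ be an $r$-graph with at most
$\binom tr-\binom{t-2}{r-2}$ edges. Then
$$\mu(H)\leq\binom{t-1}{r}(t-1)^{-r},$$
with equality if and only if $H$ contains $K_{t-1}^r$.
In particular, Conjecture \ref{c2} is true.
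\end{theorem}

\begin{theorem}\label{t2}
For every $m\geq1$, every $3$-graph $H$ with $m$ edges satisfies $\mu(H)\leq\mu(C_{3,m})$.
\end{theorem}

As in \cite{Lu}, bounds for $p=1$ give bounds for all $p$.

\begin{theorem}\label{t3}
Let $p\geq1$, and let $H$ be an $r$-graph with $m\ge1$ edges. If $m$ satisfies
\eqref{eq:range}, then
$$\rho_p(H)\leq rm^{1-1/p}\binom{t-1}{r}^{1/p}(t-1)^{-r/p}.$$
If $r=3$, then $\rho_p(H)\leq3m^{1-1/p}\mu(C_{3,m})^{1/p}$ for every $m$.
\end{theorem}

Since $\binom srs^{-r}$ is strictly increasing, the first bound is strictly smaller than
the one in \eqref{eq:Lu} unless $m=\binom{t-1}r$. We do not claim that Theorem \ref{t3} is
sharp for $p>1$. Nor do we determine the maximum Lagrangian for $r\geq4$ outside the
principal range.

Like the authors of \cite{Talbot,LeiLu,GLM1}, we treat separately the hypergraphs on $t$
vertices and those on more. Our main new tool is Lemma \ref{key}. It bounds the
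coefficients of $\prod_i(1+x_iT)$ by those of $(1+cT)^{n-2}(1+ST+AT^2)$, where the quadratic
factor may have nonreal roots. This freedom is what allows $t<2r-1$.
Section 2 proves this lemma and the degree estimate needed to apply it.
Section 3 proves the three theorems.

\section{Lemmas on symmetric functions and degrees}
Write $e_j$ for the $j$th elementary symmetric function. We use the standard fact that if a
positive vector majorizes another and is not a rearrangement of it, then its product
is strictly smaller.

Let $n\geq3$, $h\in\{1,2\}$, and let $x\in\mathbb R^n$ be positive. By continuity there are
$c\geq w>0$ such that
$$x^{(h)}=(\underbrace{c,\dots,c}_{n-h},\underbrace{w,\dots,w}_{h})$$
has the same sum and product as $x$. The next lemma uses the classical method of varying
three entries at a time. Part (i) is related to the sum of squared logarithms
inequality \cite{BNL}.

\begin{lemma}\label{smooth}
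If $h=1$, then $\min_ix_i\geq w$. If $h=2$, assume that $\min_ix_i\geq w$.
Put $\Delta_j=e_j(x^{(h)})-e_j(x)$. Then:
\begin{enumerate}
\item[(i)] $\sum_i\ln^2(c/x_i)\leq h\ln^2(c/w)$.
\item[(ii)] $\Delta_j>0$ for $2\leq j\leq n-1$, unless $x$ is a rearrangement of $x^{(h)}$.
\item[(iii)] If $h=2$ and $2\leq j\leq n-1$, then
$\displaystyle\frac{\Delta_j}{\binom{n-3}{j-2}c^{j-2}}\geq\frac{\Delta_{n-1}}{c^{n-3}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_i=\ln(c/x_i)$, $U=\ln(c/w)$, and
$$\phi(\ell)=\exp(-\ell)-1+\ell=\ell^2\int_0^1(1-z)\exp(-z\ell)\,dz.$$
Equality of the sums and products gives $\sum_i\phi(\ell_i)=h\phi(U)$. Since $\phi$ is
nonnegative and increases on $[0,\infty)$, this forces $\ell_i\leq U$ when $h=1$.
The integral decreases in $\ell$, so (i) follows from $\ell_i\leq U$.

Let $\Omega$ be the compact set of vectors with entries at least $w$ and with the same sum
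and product as $x$. Take $y\in\Omega$ in decreasing order, with $y\neq x^{(h)}$.
We have $y_{n-h+1}>w$, as otherwise the first $n-h$ entries would have arithmetic and
geometric mean $c$, giving $y=x^{(h)}$. We also have $y_1>y_{n-h}$. Otherwise the first
$n-h$ entries would be equal and smaller than $c$, so $x^{(h)}$ would majorize $y$ and have
a smaller product.

For small $\varepsilon>0$, the cubic
$$(z-y_1)(z-y_{n-h})(z-y_{n-h+1})+\varepsilon z$$
is negative at $w$, positive at $y_{n-h}$, and negative at $(y_1+y_{n-h})/2$.
It therefore has three real roots greater than $w$. Replace $y_1,y_{n-h},y_{n-h+1}$ by these
roots. The new vector lies in $\Omega$, and $e_j$ increases by $\varepsilon e_{j-2}(R)$,
where $R$ consists of the other $n-3$ entries. Thus for $2\leq j\leq n-1$ only the
rearrangements of $x^{(h)}$ maximize $e_j$ on $\Omega$. This proves (ii).

Now let $h=2$. Part (iii) is trivial for $n=3$, so assume $n\geq4$ and let $g$ be the
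geometric mean of $R$. Then
$g^{n-2}w^2\leq g^{n-3}y_1y_{n-2}y_{n-1}=c^{n-2}w^2$, so $g\leq c$.
By the AM--GM inequality, the replacement increases
$$\Phi=\frac{e_j}{\binom{n-3}{j-2}c^{j-2}}-\frac{e_{n-1}}{c^{n-3}}$$
by at least $\varepsilon\big((g/c)^{j-2}-(g/c)^{n-3}\big)\geq0$. Among the maximizers of
$\Phi$ on $\Omega$, one with largest $e_2$ must therefore be a rearrangement of $x^{(2)}$.
This proves (iii).
\end{proof}

\begin{definition}
Let $n\geq4$. A vector $\sigma\in\mathbb R^n$ is \emph{admissible} if, with
$\eta=1-\sigma_n$,
$$\sum_i\sigma_i=2,\qquad \max_i\sigma_i=\sigma_n\leq1,\qquad
\sum_i\sigma_i^2\leq2+\frac n{n-2}\eta^2.$$
\end{definition}

The entries of $\sigma$ may be negative. Since $0\leq\eta\leq1-2/n$, we have
\begin{equation}\label{eq:adm}
\sum_i\sigma_i^2\leq2+\eta,\qquad
\sum_{i<n}\sigma_i^2\leq2+2\eta^2-(1-\eta)^2=(1+\eta)^2.
\end{equation}

\begin{lemma}\label{sinh}
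Let $\sigma$ be admissible, and let $z_1,\dots,z_n>0$ satisfy $\sum_i\sigma_iz_i=0$.
Put $\zeta=\frac1{n-2}\sum_iz_i$. Then $\sum_i\sinh z_i>(n-2)\sinh\zeta$.
\end{lemma}

\begin{proof}
Let $\lambda=4/(4-\eta)$ and $y_i=1-\lambda\sigma_i$. Then
$y_i\geq y_n=3\eta/(4-\eta)\in[0,1]$. For $y\geq0$ we have the identity
$$y^{3/2}=1+\frac32(y-1)+\frac{(y-1)^2}{g(y)},\qquad g(y)=2+\frac{2y}{2\sqrt y+1}.$$
As $g$ is increasing, $g(y_i)\geq2+\frac23y_n=2\lambda$. By \eqref{eq:adm},
$$\sum_iy_i^{3/2}\leq n-3\lambda+\frac\lambda2(2+\eta)=n-2.$$
H\"older's inequality gives
$$(n-2)\zeta=\sum_iy_iz_i\leq(n-2)^{2/3}\Big(\sum_iz_i^3\Big)^{1/3},$$
so $\sum_iz_i^3\geq(n-2)\zeta^3$. Choose $i$ with probability $z_i/((n-2)\zeta)$ and put
$Z=z_i$. Then $\mathbb EZ^2\geq\zeta^2$, and hence $\mathbb EZ^{2l}\geq\zeta^{2l}$ for all
integers $l\geq0$. This is strict for $l=2$, since the $z_i$ cannot all equal $\zeta$.
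Equivalently, $\sum_iz_i^{2l+1}\geq(n-2)\zeta^{2l+1}$. Divide by $(2l+1)!$ and sum over $l$.
\end{proof}

\begin{lemma}\label{key}
Let $\sigma$ be admissible and $x_1\geq\dots\geq x_n>0$. There are $c,A>0$ and
$S\in\mathbb R$ such that, writing
$$(1+cT)^{n-2}(1+ST+AT^2)=\sum_jF_jT^j,$$
the following hold.
\begin{enumerate}
\item[(i)] $e_j(x)\leq F_j$ for all $j$, with equality for $j=1$ and $j=n$.
\item[(ii)] $A\leq\prod_ix_i^{\sigma_i}$.
\item[(iii)] $A\geq\omega(S-\omega)$ whenever $0\leq\omega\leq x_n$.
\item[(iv)] If $\sum_i\sigma_i^2\leq2$, then $S=u+v$ and $A=uv$ for some $u,v>0$.
\item[(v)] If $e_j(x)=F_j$ for some $2\leq j\leq n-1$, then $x=(c,\dots,c,u,v)$ with
$u+v=S$ and $uv=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=x_n$ and $x^\sigma=\prod_ix_i^{\sigma_i}$, and write
$(x_1,\dots,x_{n-1})^{(1)}=(c_1,\dots,c_1,u)$.

\medskip\noindent{\bf Case 1: $u\geq v$.}
Take $(c,S,A)=(c_1,u+v,uv)$. Parts (i) and (v) follow from Lemma \ref{smooth}(ii), part
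(iii) says that $(u-\omega)(v-\omega)\geq0$, and (iv) is clear. Let $\ell_i=\ln(c/x_i)$ and
$U=\ln(c/u)\leq\ell_n$. By Cauchy--Schwarz, \eqref{eq:adm} and Lemma \ref{smooth}(i),
$$\sum_i\sigma_i\ell_i\leq(1+\eta)U+(1-\eta)\ell_n\leq U+\ell_n,$$
which is (ii).

\medskip
From now on $u<v$. Write $x^{(2)}=(c_2,\dots,c_2,w,w)$. If $w>v$, then $c_1>c_2$ and
$(c_1,\dots,c_1,v,u)$ majorizes $x^{(2)}$, although their products are equal.
Hence $w\leq v$, and Lemma \ref{smooth} applies to $x$ with $h=2$.

\medskip\noindent{\bf Case 2: $u<v$ and $x^\sigma\geq w^2$.}
Take $(c,S,A)=(c_2,2w,w^2)$. Parts (i) and (v) follow from Lemma \ref{smooth}(ii), and the
others are clear.

\medskip\noindent{\bf Case 3: $u<v$ and $x^\sigma<w^2$.}
Here $\sum_i\sigma_i\ln(c_2/x_i)>2\ln(c_2/w)$. By Cauchy--Schwarz and
Lemma \ref{smooth}(i), $\sum_i\sigma_i^2>2$, so (iv) is vacuous. For $z\geq c_2$ put
$$S(z)=e_1(x)-(n-2)z,\qquad A(z)=e_n(x)z^{-(n-2)},$$
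and let $F_j(z)$ be the coefficient of $T^j$ in $(1+zT)^{n-2}(1+S(z)T+A(z)T^2)$.
Thus $F_j(c_2)=e_j(x^{(2)})$. Choose $c>c_2$ with $A(c)=x^\sigma$, and take $S=S(c)$ and
$A=A(c)$. Then (ii) and the equalities in (i) hold.

The function $2\sqrt{A(z)}-S(z)$ vanishes at $c_2$ and has derivative
$(n-2)(1-\sqrt{A(z)}/z)\geq0$. Hence $\omega^2-S(z)\omega+A(z)\geq0$ for all $\omega\geq0$.
This proves (iii). Differentiating the generating polynomial gives
\begin{equation}\label{eq:der}
F_j'(z)=-\binom{n-3}{j-2}z^{j-2}\psi(z),\qquad
\psi(z)=\frac{n-2}{z}\big(z^2-S(z)z+A(z)\big)\geq0.
\end{equation}

It remains to show that $F_j(c)>e_j(x)$ for $2\leq j\leq n-1$. By homogeneity we may assume
$A=1$. Then $z_i=\ln x_i$ is positive, because $x_i\geq w>1$. Also $\sum_i\sigma_iz_i=0$ and
$\sum_iz_i=(n-2)\ln c$. By Lemma \ref{sinh},
\begin{align*}
\frac{F_{n-1}(c)-e_{n-1}(x)}{e_n(x)}&=S+\frac{n-2}{c}-\sum_i\frac1{x_i}\\
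&=2\sum_i\sinh z_i-2(n-2)\sinh(\ln c)>0.
\end{align*}
Using this, \eqref{eq:der} and Lemma \ref{smooth}(iii), we obtain
\begin{align*}
\frac{F_j(c_2)-F_j(c)}{\binom{n-3}{j-2}c_2^{j-2}}
&=\int_{c_2}^c\Big(\frac z{c_2}\Big)^{j-2}\psi(z)\,dz
\leq\int_{c_2}^c\Big(\frac z{c_2}\Big)^{n-3}\psi(z)\,dz\\
&=\frac{F_{n-1}(c_2)-F_{n-1}(c)}{c_2^{n-3}}
<\frac{\Delta_{n-1}}{c_2^{n-3}}
\leq\frac{F_j(c_2)-e_j(x)}{\binom{n-3}{j-2}c_2^{j-2}}.
\end{align*}
This proves (i) and shows that (v) is vacuous.
\end{proof}

Our admissible vectors come from degree sequences. We recall some facts about the Johnson
scheme; see \cite[Chapter 6]{GM}. For $0<k<n$, the space of real functions on
$\binom{[n]}k$ is an orthogonal sum $\bigoplus_{j\leq\min(k,n-k)}V_j$, where
$V_0\oplus\dots\oplus V_j$ consists of the polynomials of degree at most $j$ in the vertex
indicators. Write $f_j$ for the component of $f$ in $V_j$.
\begin{itemize}
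\item If $d_i=\sum_{e\ni i}f(e)$ and $\bar d$ is the mean of the $d_i$, then
\begin{equation}\label{eq:level}
\sum_i(d_i-\bar d)^2=\binom{n-2}{k-1}\|f_1\|_2^2.
\end{equation}
\item If $n\geq2k$, the Kneser graph on $\binom{[n]}k$ has eigenvalue
$(-1)^j\binom{n-k-j}{k-j}$ on $V_j$.
\item The inclusion matrix from $(k-1)$-sets to $k$-sets sends constants to constants.
On functions with sum zero, its squared norm is at most $(k-1)(n-k)$.
\end{itemize}
The first half of the next proof adapts the linear programming argument of Fu, Wei and
Yeung \cite{FWY} for the cube. The second half refines the eigenvalue argument behind Bey's
inequality \cite{Bey}.

\begin{lemma}\label{degree}
Let $n>r\geq3$, and let $B\subseteq\binom{[n]}r$ have $a=\binom{n-2}{r-2}$ members. Suppose
that $(e\setminus\{i\})\cup\{n\}\in B$ whenever $i\in e\in B$ and $n\notin e$. Let $b_i$ be
the number of members of $B$ not containing $i$, and put $\sigma_i=1-b_i/\binom{n-3}{r-2}$.
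Then $\sigma$ is admissible. If $n\geq2r-1$, then moreover $\sum_i\sigma_i^2\leq2$.
\end{lemma}

\begin{proof}
Put $k=n-r$ and $D=\binom{n-3}{r-2}$. Since $\sum_ib_i=ka=(n-2)D$, we have
$\sum_i\sigma_i=2$. The assumption on $B$ gives $0\leq b_n\leq b_i$. It remains to bound
$\sum_i\sigma_i^2$.

Suppose first that $n\geq2r-1$. Define a graph on $\binom{[n]}r$ by joining disjoint sets
if $n\geq2r$, and sets with disjoint complements if $n=2r-1$. In both cases it is a Kneser
graph, and its eigenvalues $\theta_j$ on $V_j$ satisfy $\theta_1<\theta_2$ and
$\theta_j\leq\theta_2$ for $j\geq2$. Let $K$ be its adjacency matrix and $f$ the indicator
of $B$. Then
$$0\leq\langle f,Kf\rangle\leq
\theta_2a+(\theta_0-\theta_2)\frac{a^2}{\binom nr}-(\theta_2-\theta_1)\|f_1\|_2^2.$$
Both inequalities are equalities for the family of all $r$-sets containing $\{n-1,n\}$,
since this family is independent and its indicator has degree at most $2$.
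So this family, for which $\sigma=(0,\dots,0,1,1)$, maximizes $\|f_1\|_2$.
By \eqref{eq:level}, $\sum_i\sigma_i^2\leq2$.

Now suppose that $n\leq2r-2$. Put $N=n-1$, $C=\binom Nk$ and $b=b_n=\eta D$. Let
$$\mathcal G=\{[N]\setminus e:e\in B,\ n\in e\},\qquad
\mathcal L=\{[N]\setminus e:e\in B,\ n\notin e\}.$$
Thus $\mathcal G$ has $a-b$ sets of size $k$, and $\mathcal L$ has $b$ sets of size $k-1$.
Each member of $\mathcal L$ lies in $r$ sets of $\binom{[N]}k$, all of which belong to
$\mathcal G$. On $\binom{[N]}k$ define
$$h(F)=\frac{|\{L\in\mathcal L:L\subset F\}|}{r-1},\qquad g=1_{\mathcal G}+h.$$
Then $\sum_{F\ni i}g(F)=b_i+b/(r-1)$ for $i<n$. The function $h$ is supported on
$\mathcal G$ and has sum $rb/(r-1)$. Also $1-|\mathcal G|/C=k/N+b/C$ and
$\binom N{k-1}=kC/r$. Bounding $\|h-h_0\|_2$ by means of the inclusion matrix, we get
\begin{align*}
\|g-g_0\|_2^2&\leq\Big(a-b+\frac{2rb}{r-1}\Big)\Big(\frac kN+\frac bC\Big)
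+\frac{k-1}{r-1}\,b\Big(1-\frac{rb}{kC}\Big)\\
&=D\left(\frac{N-1}N+\Big(\frac n{r-1}-\frac2N\Big)\eta+\frac{n}{N(N-1)}\eta^2\right),
\end{align*}
where we used $a/C=(r-1)/N$ and $D/C=k(r-1)/(N(N-1))$. Since $\binom{N-2}{k-1}=D$ and
$\sum_{i<n}\sigma_i=1+\eta$, equation \eqref{eq:level} gives
$$\sum_{i<n}\sigma_i^2\leq\frac{(1+\eta)^2}N+\frac{\|g-g_0\|_2^2}D
\leq1+\frac n{r-1}\eta+\frac2{n-2}\eta^2.$$
Add $\sigma_n^2=(1-\eta)^2$ and use $n\leq2(r-1)$.
\end{proof}

Let $B$ and $\sigma$ be as in Lemma \ref{degree}, and let $x,c,A$ be as in Lemma \ref{key}.
Since $\prod_ix_i=c^{n-2}A$ and $\prod_ix_i^{1-\sigma_i}\leq c^{n-2}$, the AM--GM inequality
gives
\begin{equation}\label{eq:missing}
\frac{W_B(x)}{a}\geq\prod_ix_i^{1-b_i/a}
=c^{n-2}A\Big(\prod_ix_i^{1-\sigma_i}\Big)^{-\frac{n-r}{n-2}}\geq c^{r-2}A.
\end{equation}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}}
We begin with hypergraphs on $t$ vertices.

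\begin{lemma}\label{core}
Let $t>r\geq3$ and $x_1\geq\dots\geq x_t>0$. Let $G$ be an $r$-graph on $[t]$ with
$\binom{t-2}{r-2}+d$ non-edges, where $d\geq0$. There are $c,A>0$ such that, with
$S=\sum_ix_i-(t-2)c$, we have $A\geq\omega(S-\omega)$ for $0\leq\omega\leq x_t$, and
\begin{equation}\label{eq:core}
W_G(x)\leq\binom{t-2}rc^r+\binom{t-2}{r-1}c^{r-1}S-dc^{r-2}A.
\end{equation}
If equality holds in \eqref{eq:core}, then $x=(c,\dots,c,u,v)$ with $u+v=S$, and the
non-edges have average weight $c^{r-2}uv$.
\end{lemma}

\begin{proof}
Let $B$ consist of the $\binom{t-2}{r-2}$ lightest $r$-subsets of $[t]$, with ties broken in
favor of sets containing $t$. Then $B$ satisfies the hypothesis of Lemma \ref{degree}.
Apply Lemma \ref{key} with the resulting $\sigma$. The average weight of the non-edges of
$G$ is at least that of $B$, and so at least $c^{r-2}A$ by \eqref{eq:missing}. Subtract
their total weight from
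$$e_r(x)\leq F_r=\binom{t-2}rc^r+\binom{t-2}{r-1}c^{r-1}S+\binom{t-2}{r-2}c^{r-2}A.$$
The last assertion follows from Lemma \ref{key}(v).
\end{proof}

To handle additional vertices we need two properties of Perron vectors. The first is due to
Nikiforov \cite{Nik18}. The proof uses a random ordered edge, as in the work of Chao and
Yu \cite{CY}.

\begin{lemma}\label{perron}
If $x$ is a positive Perron vector of an $r$-graph $H$ with $m\geq1$ edges, then
$$\mu(H)\leq m\prod_ix_i^{rx_i}\qquad\text{and}\qquad
r!\,\mu(H)\leq\prod_{j=1}^{r-1}\big(1-j\|x\|_2^2\big),$$
and all factors in the last product are positive.
\end{lemma}

\begin{proof}
Put $\mu=\mu(H)$. Choose an ordered edge $(I_1,\dots,I_r)$ with probability
$x_{I_1}\cdots x_{I_r}/(r!\mu)$. By \eqref{eq:eigen}, each $I_j$ has distribution $x$.
The entropy of the ordered edge is thus $\ln(r!\mu)-r\sum_ix_i\ln x_i$. It is at most
$\ln(r!m)$, which is the first inequality.

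If instead we sample $r$ vertices according to $x$ without replacement, they form an edge
with probability
$$r!\mu\cdot\mathbb E\prod_{j=1}^{r-1}(1-x_{I_1}-\dots-x_{I_j})^{-1}\leq1.$$
The function $\prod_jz_j^{-1}$ is convex for positive $z_j$, and
$\mathbb Ex_{I_j}=\|x\|_2^2$. Jensen's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $r=2$ this follows from the Motzkin--Straus theorem, so let $r\geq3$. Put
$$N=t-1,\qquad\alpha=\frac rN\in(0,1],\qquad\kappa=\frac1{1+\alpha}.$$
Then $|H|\leq(1+\alpha)\binom Nr$. Assume $\mu(H)\geq\binom NrN^{-r}$, as is the case
whenever $H$ contains $K_N^r$. We must show that equality holds and that $H$ contains $K_N^r$.

Scale a Perron vector to have sum $N$, and delete the vertices of weight zero. This gives
$x_1\geq\dots\geq x_n>0$ with
$$P:=W_H(x)\geq\binom Nr,\qquad\frac{\partial W_H}{\partial x_i}(x)=\alpha P.$$
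If $n\leq N$, Maclaurin's inequality gives $H=K_N^r$, and we are done. So let $n\geq t$, and
put $\tau=\sum_{i>t}x_i$ and $\gamma=\alpha\tau$. Apply Lemma \ref{core} to the subgraph $G$
induced on $[t]$ and to $(x_1,\dots,x_t)$. Then $S=1-\tau+(N-1)(1-c)$.
With $\xi=(r-1)(1-c)$, inequality \eqref{eq:core} becomes
\begin{equation}\label{eq:Z}
W_G(x)\leq\binom NrZ-dc^{r-2}A,\qquad Z=c^{r-1}(1+\xi-\gamma)\leq\exp(-\gamma).
\end{equation}
The bound on $Z$ follows from $c^{r-1}\leq\exp(-\xi)$, and it is strict unless $c=1$.

If $n=t$, then $\gamma=0$ and $G=H$, so equality holds throughout \eqref{eq:Z}. Hence
$P=\binom Nr$, $d=0$ and $x=(1,\dots,1,u,v)$ with $u+v=1$, and the non-edges have average
weight $uv$. An $r$-set has weight $uv$ if it contains $\{t-1,t\}$, and larger weight
otherwise. So every non-edge contains $t$, and $H$ contains $K_N^r$.

It remains to rule out $n>t$. Put $v=x_{t+1}$, so that $0<v\leq\tau$ and $v<1$.
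Lemma \ref{perron}, applied to $x/N$, gives
\begin{equation}\label{eq:moments}
\|x\|_2^2\leq N,\qquad
\Sigma:=\sum_ix_i\ln\frac1{x_i}\leq\frac{\ln(1+\alpha)}\alpha.
\end{equation}
Let $D=\binom{N-1}{r-1}=\alpha\binom Nr$. We use two consequences of \eqref{eq:moments}.
\begin{description}
\item[Claim a:] $\tau\leq\tau_0:=2/(2+3\alpha)$.
\item[Claim b:] If $L$ is an $(r-1)$-graph on $[n]$ and $W_L(x)\geq\beta D$, where
$0\leq\beta\leq1$, then $|L|\geq\kappa\beta^2D$.
\end{description}

\noindent{\bf Proof of Claim a:}
For $z>0$ define
$$f(z)=\int_0^1\frac{s\,ds}{1-s+sz},\qquad\chi(z)=zf(z).$$
Then $(1-z)^2f(z)=z-1-\ln z$, the function $f$ decreases, and $\chi$ increases and is less
than $1$. With $Q=N-\|x\|_2^2\geq0$ we have
$$\Sigma=Q+\sum_i(1-x_i)^2\chi(x_i),\qquad n-N=Q+\sum_i(1-x_i)^2.$$
Since $(1-x_i)^2\leq1$ for $i>t$, it follows that
\begin{align*}
\Sigma&\geq(n-N)\chi(v)-\sum_{i>t}\big(\chi(v)-\chi(x_i)\big)\\
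&=\chi(v)+\sum_{i>t}\chi(x_i)\geq(v+\tau)f(v).
\end{align*}

Suppose $\tau>\tau_0$. We show that $\Sigma\geq2\chi(\tau_0)$. If $v\geq\tau_0$, this follows
from $\tau\geq v$. If $v<\tau_0$, it suffices to show that $(z+\tau_0)f(z)$ decreases on
$(0,\tau_0]$. With $\varepsilon=1-z$,
$$(z+\tau_0)f(z)=\frac{1+\tau_0}2
+\sum_{j\geq1}\frac{(j+1)\tau_0-1}{(j+1)(j+2)}\,\varepsilon^j.$$
If $\tau_0\geq1/2$, all coefficients are nonnegative. Otherwise $2/5\leq\tau_0<1/2$ and
$\varepsilon>1/2$, and the derivative in $\varepsilon$ is at least
$-\frac1{30}+\frac{\varepsilon}{30}+\frac{9\varepsilon^2}{100}>0$.

The substitution $y=\frac32(1-s)$ gives
$$2\chi(\tau_0)=\int_0^{3/2}\frac{\frac43-\frac89y}{1+\alpha y}\,dy.$$
The density $\frac43-\frac89y$ on $[0,\frac32]$ and the uniform density on $[0,1]$ both have
mass $1$ and mean $\frac12$. Their difference is negative on $(\frac38,1]$ and nonnegative
elsewhere. Subtracting from the strictly convex function $1/(1+\alpha y)$ its secant at
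$\frac38$ and $1$, we conclude that
$$\Sigma\geq2\chi(\tau_0)>\int_0^1\frac{dy}{1+\alpha y}=\frac{\ln(1+\alpha)}\alpha.$$
This contradicts \eqref{eq:moments} and proves Claim a.

\medskip\noindent{\bf Proof of Claim b:}
We may assume $|L|<\kappa D$. Write $\kappa D=\binom z{r-1}$ with $r-2<z<N-1$.
Lu's bound \eqref{eq:Lu} gives $\mu(L)\leq\kappa Dz^{-(r-1)}$. By Cauchy--Schwarz and
\eqref{eq:moments},
$$\beta^2D^2\leq|L|\,W_L(x_1^2,\dots,x_n^2)\leq|L|\,\kappa D\,(N/z)^{r-1}.$$
So it suffices to prove $(r-1)\ln(N/z)\leq2\ln(1+\alpha)$.
Put $\delta=\frac{r-2}{2(N-1)}$. For $z\leq y\leq N-1$, convexity gives
$\sum_{i=0}^{r-2}(1-i/y)^{-1}\geq(r-1)/(1-\delta)$. Hence
\begin{equation}\label{eq:b1}
\ln(1+\alpha)=\int_z^{N-1}\sum_{i=0}^{r-2}\frac{dy}{y-i}
\geq\frac{r-1}{1-\delta}\ln\frac{N-1}z.
\end{equation}
Also,
\begin{equation}\label{eq:b2}
(r-1)\ln\frac N{N-1}\leq\frac{(r-1)(2N-1)}{2N(N-1)}
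\leq(1+\delta)\frac{2r}{2N+r}\leq(1+\delta)\ln(1+\alpha).
\end{equation}
The outer inequalities are the trapezoid and midpoint bounds for $\int dy/y$.
The middle one is equivalent to $(2N-r)^2\geq2N+r$, which holds because $N\geq r\geq3$.
Together, \eqref{eq:b1} and \eqref{eq:b2} prove Claim b.

\medskip
For $i>t$ let $L_i=\{e\setminus\{i\}:e\in H,\ \max e=i\}$, and write
$W_{L_i}(x)=\beta_i\alpha P$. Since $L_i$ is part of the link of $i$, we have
$0\leq\beta_i\leq1$. By Claim a, $0<\gamma\leq2/5$. Thus
$$W_G(x)=P\Big(1-\alpha\sum_{i>t}\beta_ix_i\Big)
\geq\binom Nr\Big(1-\alpha\sum_{i>t}\beta_ix_i\Big).$$
By the bound on $|H|$ and Claim b, $d\geq\sum_{i>t}|L_i|\geq\kappa D\sum_{i>t}\beta_i^2$.
Put $\theta=\kappa c^{r-2}A/v>0$. As $x_i\leq v$ for $i>t$, inequality \eqref{eq:Z} yields
$$1\leq Z+\alpha\sum_{i>t}x_i(\beta_i-\theta\beta_i^2).$$
If $\theta\geq1/2$, the right side is at most $\exp(-\gamma)+\gamma/2<1$.
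So $\theta<1/2$. Then $\beta_i-\theta\beta_i^2\leq1-\theta$, and
\begin{equation}\label{eq:last}
1-\gamma+\gamma\theta\leq c^{r-1}(1+\xi-\gamma).
\end{equation}
Since $c^{r-1}(1+\xi)\leq1$, this forces $c<1$, that is, $\xi>0$. Divide \eqref{eq:last} by
$c^{r-1}$ and use $c^{-(r-1)}\geq1+\xi+\xi^2/2$ and $1/c>1$. We get
\begin{equation}\label{eq:quad}
\frac{1-\gamma}2\xi^2-\gamma\xi+\gamma\kappa\frac Av\leq0.
\end{equation}
Now take $\omega=\alpha v$ in Lemma \ref{core}. We have $\alpha(N-1)\geq r-1$, and Claim a
says that $1-\tau\geq\frac32\gamma$. Therefore
$$\frac Av\geq\alpha(S-\alpha v)\geq\xi+\alpha(1-\tau-\gamma)\geq\xi+\frac{\alpha\gamma}2.$$
Substitute this in \eqref{eq:quad} and use $\kappa\alpha=1-\kappa$. The result is
$$(\kappa-\gamma)\xi^2+(1-\kappa)(\xi-\gamma)^2\leq0,$$
which is impossible because $\kappa\geq1/2>\gamma$ and $\xi>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
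By Theorem \ref{t1}, we may assume $m=\binom t3-a$ with $1\leq a\leq t-3$.
Let $\mu$ be the largest Lagrangian of a $3$-graph with at most $m$ edges. Choose such a
$3$-graph $H$ attaining $\mu$ with the least number $n$ of vertices, and a Perron vector
$x_1\geq\dots\geq x_n>0$.

Replacing a vertex of an edge by one of smaller index does not decrease its weight. So we may
assume that $H$ is \emph{left-compressed}, that is, closed under such replacements. Some edge
contains $\{n-1,n\}$. Otherwise, by \eqref{eq:eigen}, we could move the weight of $n$ to $n-1$
and delete $n$, as in \cite{FR}. Hence every triple containing $1$ is an edge.

We first show that $n\leq t$. This is implicit in Talbot's work \cite{Talbot}; we include a
short proof. Suppose $n>t$. Then $\binom t2\leq m<\binom t3$, so $N=t-1\geq5$.
Uniform weights on $C_{3,m}$ give $\mu\geq m/t^3$, while Lemma \ref{perron} and the weighted
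AM--GM inequality give $\mu\leq m\|x\|_2^6$. Thus $\|x\|_2^2\geq1/t$.
By \eqref{eq:eigen} at vertex $1$,
$$1-2x_1(1-x_1)-\|x\|_2^2=6\mu\geq6\mu(K_N^3)=1-\frac3N+\frac2{N^2}.$$
Consequently
$$2x_1(1-x_1)<\frac2N-\frac1{N^2}\leq\frac2N-\frac4{N^3}-\frac2{N^4}
=\frac{2t}{N^2}\Big(1-\frac t{N^2}\Big).$$
Equation \eqref{eq:eigen} also gives $x_1\leq1/3$. So $X=1/x_1$ satisfies $N^2/t<X\leq n$.
All entries of $Xx$ are at most $1$. Raising them to $1$ and using \eqref{eq:eigen}, we obtain
$$\mu t^3\geq m\geq W_H(1,\dots,1)\geq\mu X^3+3\mu X^2(n-X).$$
As $z^2(3n-2z)$ increases on $[0,n]$, we get $t^3\geq z^2(3t+3-2z)$ for $0\leq z\leq N^2/t$.
This is false for $t=6$ and $z=25/6$. It is also false for $t\geq7$ and $z=t-2$, when the
right side is $t^3+3t^2-24t+28$. Hence $n\leq t$.

If $n<t$, then $\mu\leq\mu(K_{t-1}^3)\leq\mu(C_{3,m})$. So let $n=t$. Since $x$ is positive,
$H$ has exactly $m$ edges, and its family $B$ of non-edges has $a$ members. If $a\leq2$,
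left-compression gives $H=C_{3,m}$. Let $a\geq3$. If $i$ is the least vertex in a member of
$B$, then $\{j,t-1,t\}\in B$ for $i\leq j\leq t-2$. So all members of $B$ lie in the set $U$
of the last $a+2$ vertices.

Now $|B|=\binom{|U|-2}{1}$ and $|U|\geq5$, so Lemma \ref{degree} applies on $U$ and gives
$\sum_i\sigma_i^2\leq2$. Take $c,u,v>0$ from Lemma \ref{key}(iv), and obtain $y$ from $x$ by
replacing the entries on $U$ with $(c,\dots,c,u,v)$. By Lemma \ref{key}(i), $y$ has sum $1$
and $e_3(x)\leq e_3(y)$. By \eqref{eq:missing}, $W_B(x)\geq acuv$. The non-edges of $C_{3,m}$
are exactly the $a$ triples in $U$ that contain $\{t-1,t\}$. Therefore
\[
\mu=e_3(x)-W_B(x)\leq e_3(y)-acuv=W_{C_{3,m}}(y)\leq\mu(C_{3,m}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We use Nikiforov's argument \cite{Nik14}. If $x\geq0$ and $\|x\|_p=1$, H\"older's inequality
gives
$$W_H(x)\leq m^{1-1/p}W_H(x_1^p,\dots,x_n^p)^{1/p}\leq m^{1-1/p}\mu(H)^{1/p}.$$
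Now apply Theorems \ref{t1} and \ref{t2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BaiLu} S. Bai and L. Lu, A bound on the spectral radius of hypergraphs with $e$ edges,
\emph{Linear Algebra Appl.} 549 (2018), 203--218.

\bibitem{Bey} C. Bey, An upper bound on the sum of squares of degrees in a hypergraph,
\emph{Discrete Math.} 269 (2003), 259--263.

\bibitem{BNL} M. B\^irsan, P. Neff and J. Lankeit, Sum of squared logarithms: an inequality
relating positive definite matrices and their matrix logarithm,
\emph{J. Inequal. Appl.} (2013), article 168.

\bibitem{CY} T.-W. Chao and H.-H. H. Yu, When entropy meets Tur\'an: new proofs and a
hypergraph Tur\'an theorem, preprint, 2024.

\bibitem{FF} P. Frankl and Z. F\"uredi, Extremal problems whose solutions are the blow-ups of
the small Witt-designs, \emph{J. Combin. Theory Ser. A} 52 (1989), 129--147.

\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump,
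\emph{Combinatorica} 4 (1984), 149--159.

\bibitem{FWY} F.-W. Fu, V. K. Wei and R. W. Yeung, On the minimum average distance of binary
codes: linear programming approach, \emph{Discrete Appl. Math.} 111 (2001), 263--281.

\bibitem{GM} C. Godsil and K. Meagher, \emph{Erd\H{o}s--Ko--Rado Theorems: Algebraic
Approaches}, Cambridge University Press, 2016.

\bibitem{GLM1} V. Gruslys, S. Letzter and N. Morrison, Hypergraph Lagrangians I: the
Frankl--F\"uredi conjecture is false, arXiv:1807.00793.

\bibitem{GLM2} V. Gruslys, S. Letzter and N. Morrison, Lagrangians of hypergraphs II: when
colex is best, arXiv:1907.09797.

\bibitem{KLM} P. Keevash, J. Lenz and D. Mubayi, Spectral extremal problems for hypergraphs,
arXiv:1304.0050.

\bibitem{LeiLu} H. Lei and L. Lu, On hypergraph Lagrangians and Frankl--F\"uredi's conjecture,
arXiv:1806.11259.

\bibitem{LLP} H. Lei, L. Lu and Y. Peng, On Lagrangians of $3$-uniform hypergraphs,
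arXiv:1806.10846.

\bibitem{Lu} L. Lu, The maximum $p$-spectral radius of hypergraphs with $m$ edges,
arXiv:1803.08653.

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of
Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Nik14} V. Nikiforov, Analytic methods for uniform hypergraphs, arXiv:1308.1654.

\bibitem{Nik18} V. Nikiforov, Symmetric functions and the principal case of the
Frankl--F\"uredi conjecture, arXiv:1802.10075.

\bibitem{PZ} Y. Peng and C. Zhao, A Motzkin--Straus type result for $3$-uniform hypergraphs,
\emph{Graphs Combin.} 29 (2013), 681--694.

\bibitem{Row} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges,
\emph{Linear Algebra Appl.} 110 (1988), 43--53.

\bibitem{Stanley} R. P. Stanley, A bound on the spectral radius of graphs with $e$ edges,
\emph{Linear Algebra Appl.} 87 (1987), 267--269.

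\bibitem{Talbot} J. Talbot, Lagrangians of hypergraphs,
\emph{Combin. Probab. Comput.} 11 (2002), 199--216.

\bibitem{TPZZ} Q. Tang, Y. Peng, X. Zhang and C. Zhao, Connection between the clique number and
the Lagrangian of $3$-uniform hypergraphs, arXiv:1312.7529.

\bibitem{Tyomkyn} M. Tyomkyn, Lagrangians of hypergraphs: the Frankl--F\"uredi conjecture holds
almost everywhere, arXiv:1703.04273.
\end{thebibliography}

\end{document}
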